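# Projective structures whose holonomy extends to a three-manifold

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. A potential for extended structures. 3. Continuation over Teichmüller space. 4. Solutions near a maximal cusp.

## 1. Introduction

### 1.1. History and motivation

**1.1.1. Uniformization as a monodromy problem.** A projective structure on a closed Riemann surface $X$ of genus $g\ge2$ is given locally by an equation $y''+\frac12\mathcal S y=0$. It depends on $3g-3$ accessory parameters. The structure coming from a Schottky uniformization has trivial holonomy along $g$ disjoint curves. This property amounts to $3g-3$ transcendental equations on the parameters, and one may ask how many solutions they have.

The equations say that the holonomy extends to the fundamental group of a handlebody bounded by $X$. In this form the problem makes sense for any compact 3-manifold $M$ with boundary $X$. If $M$ is convex cocompact hyperbolic, the Ahlfors–Bers theory provides one solution.

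**1.1.2. The intersection problem.** Dumas and Kent [DK] studied this problem in connection with Thurston's skinning map. The $\mathrm{SL}_2(\mathbb C)$-character variety of $\partial M$ contains two subvarieties:

- the *holonomy variety* $\mathcal H_X$, made of the lifts of holonomies of projective structures on $X$;
- the *extension variety* $\mathcal E_M$, the Zariski closure of the characters that extend to $\pi_1M$.

Dumas proved that $\mathcal H_X\cap\mathcal E_M$ is always discrete [D2, Intersection Theorem]. His argument, through actions on trees, leaves open whether this set is finite. He also asked for an explanation of the discreteness in differential terms.

**1.1.3. Products.** When $M$ is the product of a surface with an interval, the problem is to intersect the holonomy varieties of two Riemann surfaces. Baba showed that solutions can be continued as the two surfaces vary [B1], and then that there are infinitely many [B2]. We know of no such result for other manifolds, even handlebodies.

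### 1.2. What we do

We answer the question for all convex cocompact manifolds and all conformal structures on their boundaries. Throughout, $M$ is a compact connected oriented 3-manifold. Its boundary $\Sigma$ is nonempty, and every component of $\Sigma$ has genus at least two. We write $\mathcal T$ for the Teichmüller space of $\Sigma$ and $d$ for its complex dimension.

**Theorem 1.** *Assume that the interior of $M$ has a convex cocompact hyperbolic structure. Then $\mathcal H_X\cap\mathcal E_M$ is infinite for every $X\in\mathcal T$. For almost every $X$, infinitely many of its points are restrictions of representations of $\pi_1M$.*

For a handlebody, every character in $\mathcal E_M$ extends. This gives the answer to the problem of 1.1.1.

**Corollary.** *Let $X$ be a closed Riemann surface of genus $g\geq2$, and let $a_1,\dots,a_g$ be disjoint simple closed curves with connected complement. Infinitely many projective structures on $X$ have trivial holonomy along all the $a_i$.*

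The main step is to show that a solution cannot escape to infinity while $X$ stays bounded. This requires no hyperbolicity.

**Theorem 2.** *Let $Z$ be an irreducible component of $\mathcal E_M$ of dimension $d$. Every irreducible component of the space of projective structures with holonomy in $Z$ projects onto $\mathcal T$.*

### 1.3. Plan of the article

In section 2, we attach a real number $W$ to a projective structure together with an extension of its holonomy. Its derivative involves only the motion of the underlying Riemann surface. We then show that $W$ is asymptotic to the norm of the Schwarzian derivative, uniformly in the extension.

Up to normalization, $W$ is the renormalized volume. For Kleinian groups, its variation is due to Takhtajan–Teo [TT] and Krasnov–Schlenker [KS], and it is compared with the bending of the convex core in [BBB]. Volumes of arbitrary representations are used for torus boundaries in [CCGLS]. Since our representations need not be discrete, we prove the formulas and estimates that we use.

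In section 3, we deduce that solutions can be transported from one Riemann surface to another. Theorem 2 follows.

In section 4, we construct arbitrarily many solutions on suitable Riemann surfaces by deforming a maximal cusp, in the manner of Thurston's Dehn surgery. Transporting them proves Theorem 1. The scheme of constructing solutions somewhere and then continuing them is that of [B1, B2], although both steps are carried out differently here.

### 1.4. Conventions and notations

When $\Sigma$ is disconnected, Teichmüller spaces and character varieties are products over its components, and integrals are sums. We give $\Sigma$ the boundary orientation. A dot denotes the derivative along a one-parameter family.

Let $\mathcal X$ be the $\mathrm{SL}_2(\mathbb C)$-character variety of $\Sigma$. Let $\mathcal P$ be the space of marked projective structures on $\Sigma$, each equipped with a lift of its holonomy to $\mathrm{SL}_2(\mathbb C)$. There are holomorphic maps
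$$\mathrm{pr}\colon\mathcal P\to\mathcal T,\qquad \mathrm{hol}\colon\mathcal P\to\mathcal X,$$
and $\mathcal H_X=\mathrm{hol}(\mathrm{pr}^{-1}X)$.

We use the following classical facts, for which see [D1]. Holonomies are irreducible on each component of $\Sigma$. The map $\mathrm{hol}$ is a local biholomorphism, and it is finite-to-one on each fibre of $\mathrm{pr}$. Each such fibre is a finite union of affine spaces.

For $\sigma\in\mathcal P$, let $\varphi$ be its Schwarzian derivative relative to the Fuchsian structure on $\mathrm{pr}(\sigma)$. It is a holomorphic quadratic differential, and we put
$$\|\sigma\|=\int_\Sigma|\varphi|.$$
A subset of $\mathcal P$ is relatively compact if its projection to $\mathcal T$ is relatively compact and $\|\sigma\|$ is bounded on it.

An *extended structure* is a pair $(\sigma,\rho)$, where $\sigma\in\mathcal P$ and $\rho\colon\pi_1M\to\mathrm{SL}_2(\mathbb C)$ is a representation whose character restricts to $\mathrm{hol}(\sigma)$.

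## 2. A potential for extended structures

### 2.1. The volume of a flat bundle

**2.1.1.** Let $E$ be a flat $\mathrm{SL}_2(\mathbb C)$-bundle on $M$, with a Hermitian metric $h$ of determinant one. In a unitary frame, write the connection as $d+a+\psi$, with $a$ anti-Hermitian and $\psi$ Hermitian. Flatness means
$$F_a+\psi\wedge\psi=0,\qquad d_a\psi=0. \tag{1}$$
We define
$$V=\frac4{3i}\int_M\operatorname{tr}(\psi\wedge\psi\wedge\psi).$$

The metric $h$ is a section of the associated flat bundle with fibre $\mathbb H^3$. The hyperbolic metric pulls back to $2\operatorname{tr}\psi^2$. With a suitable orientation of $\mathbb H^3$, the number $V$ is twice the integral of the pulled-back volume form.

Two sections that agree on $\Sigma$ are homotopic relative to $\Sigma$. By Stokes' formula, $V$ therefore depends only on $E$ and on the restriction $f$ of $h$ to $\Sigma$. It may be computed from any Lipschitz extension of $f$.

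**Lemma 2.1.** *In a smooth family of such data,*
$$\dot V=2i\int_\Sigma\operatorname{tr}(\dot a\wedge\psi).$$
*The right-hand side does not depend on how the unitary bundles over $\Sigma$ are identified along the family.*

*Proof.* Differentiating (1) gives $d_a\dot a=-\dot\psi\wedge\psi-\psi\wedge\dot\psi$. Since $d_a\psi=0$, we get
$$d\operatorname{tr}(\dot a\wedge\psi)=-2\operatorname{tr}(\dot\psi\wedge\psi\wedge\psi).$$
The derivative of $\operatorname{tr}\psi^3$ is $3\operatorname{tr}(\dot\psi\wedge\psi\wedge\psi)$, so the formula follows from Stokes' theorem. Changing the identification adds to $\dot a$ a term $d_a\xi$, and $\operatorname{tr}(d_a\xi\wedge\psi)$ is exact. ∎

**2.1.2. An upper bound.** Fix a smooth triangulation of $M$. Let $\mathrm{Area}(f)$ be the area of $\Sigma$ in the possibly degenerate metric induced by $f$. Let $\mathrm{Len}(f)$ be the total length of the boundary edges in that metric.

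**Lemma 2.2.** *There is a constant $C_0$, depending only on the triangulation, such that*
$$|V|\le C_0\big(1+\mathrm{Area}(f)+\mathrm{Len}(f)\big).$$

*Proof.* We extend $f$ one simplex at a time, trivializing the flat bundle over each simplex. Send the interior vertices anywhere, and the interior edges to geodesic segments. Fill each interior triangle by coning its boundary from a vertex.

In $\mathbb H^3$, the cone over a curve has area at most the length of that curve, and the cone over a geodesic segment has area at most $\pi$. Each interior triangle thus has area at most $3\pi+\mathrm{Len}(f)$.

Extend arbitrarily over the tetrahedra. In upper half-space coordinates, the volume form has the primitive $\pm\,dx\wedge dy/2t^2$, of norm $1/2$. The signed volume of a tetrahedron is therefore at most half the area of its boundary in absolute value. Summing gives the lemma. ∎

### 2.2. The boundary condition

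Let $\sigma\in\mathcal P$, and let $E$ be the flat bundle on $\Sigma$ defined by its holonomy. The developing map determines a line subbundle $L\subset E$. For a local holomorphic coordinate $z$, there is a frame of determinant one, with first vector in $L$, in which the connection is
$$d+\begin{pmatrix}0&-\mathcal S/2\\1&0\end{pmatrix}dz. \tag{2}$$
Here $\mathcal S$ is the Schwarzian derivative of the developing map with respect to $z$.

The next lemma describes Epstein's surface [E] in these terms.

**Lemma 2.3.** *For every conformal metric $g$ on $\mathrm{pr}(\sigma)$, there is a unique Hermitian metric of determinant one on $E$ with the following property. In unitary frames of determinant one whose first vector lies in $L$, the connection is*
$$d+\begin{pmatrix}\alpha&\eta\\ \theta&-\alpha\end{pmatrix},\qquad |\theta|^2=g,\quad \bar\alpha=-\alpha.$$
*If $g=e^{2u}|dz|^2$, one such frame has $\theta=e^u dz$ and $\eta=P\theta+\kappa\bar\theta$, where*
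$$P=e^{-2u}\big(u_{zz}-u_z^2-\mathcal S/2\big),\qquad \kappa=e^{-2u}u_{z\bar z}=-K_g/4, \tag{3}$$
*and $K_g$ is the curvature of $g$.*

*Proof.* Change the frame of (2) by
$$\begin{pmatrix}e^{u/2}&u_ze^{-u/2}\\0&e^{-u/2}\end{pmatrix},$$
and declare the new frame unitary. Direct multiplication gives (3), together with $2\alpha=u_{\bar z}d\bar z-u_zdz$.

Any other candidate frame differs from this one by an upper triangular matrix. Its diagonal entries have modulus one because $|\theta|^2=g$, so we may take them to be $1$. An off-diagonal entry $b$ changes $\alpha$ by $-b\theta$. This form has type $(1,0)$, and is imaginary only if $b=0$. The metric is therefore unique, and the local constructions glue. ∎

For the hyperbolic metric $g_0=e^{2u}|dz|^2$, the Schwarzian of the Fuchsian structure is $2(u_{zz}-u_z^2)$. In that case
$$P=-\tfrac12e^{-2u}\varphi,\qquad \kappa=\tfrac14. \tag{4}$$

### 2.3. The potential and its variation

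Let $(\sigma,\rho)$ be an extended structure. By irreducibility, the flat bundle of $\rho$ is identified with that of $\sigma$ over each component of $\Sigma$, uniquely up to sign. Lemma 2.3 therefore supplies a boundary value $f_g$, and hence a volume $V(g)$, for each conformal metric $g$.

**Definition.** We put
$$I(g)=\int_\Sigma\big(1+|P|^2-\kappa^2\big)\,dA_g,\qquad W(g)=I(g)-V(g).$$
The *potential* of $(\sigma,\rho)$ is $W=W(g_0)$.

**Proposition 2.4.** *Consider a smooth family of extended structures and conformal metrics. Identify the Hermitian line bundles $L$ along the family, and write*
$$\dot\theta=(v+i\tau)\theta+\mu\bar\theta$$
*with $v$ and $\tau$ real. Then*
$$\frac{d}{dt}W(g)=4\int_\Sigma\big(\operatorname{Re}(\mu P)-v\kappa\big)\,dA_g. \tag{5}$$

*Proof.* On $\Sigma$ we have
$$a=\begin{pmatrix}\alpha&\frac12(\eta-\bar\theta)\\ \frac12(\theta-\bar\eta)&-\alpha\end{pmatrix},\qquad
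\psi=\begin{pmatrix}0&\frac12(\eta+\bar\theta)\\ \frac12(\theta+\bar\eta)&0\end{pmatrix}. \tag{6}$$
Hence $\operatorname{tr}(\dot a\wedge\psi)=\frac i2\operatorname{Im}T$, where
$$T=(\dot\eta-\dot{\bar\theta})\wedge(\theta+\bar\eta).$$
By Lemma 2.1, $\dot V=-\int\operatorname{Im}T$. Expanding $T$, we find
$$\operatorname{Im}T=\frac d{dt}\operatorname{Im}\Big(\tfrac12\theta\wedge\bar\theta+\tfrac12\eta\wedge\bar\eta+\eta\wedge\theta\Big)+2\operatorname{Im}(\dot\theta\wedge\eta).$$

Now $\theta\wedge\bar\theta=-2i\,dA_g$. The first two terms in the bracket contribute $-\dot I$ to the integral. The third is $2i\kappa\,dA_g$, whose integral is constant by Gauss–Bonnet. Finally,
$$\operatorname{Im}(\dot\theta\wedge\eta)=-2\big(v\kappa-\operatorname{Re}(\mu P)\big)\,dA_g.$$
Thus $\dot V=\dot I+4\int(v\kappa-\operatorname{Re}(\mu P))\,dA_g$, which is (5). ∎

**2.3.1. Two special cases.** Take first the hyperbolic metrics. Their area is constant, so $\int v\,dA=0$. The form $\mu$ is the Beltrami differential of the motion of $X=\mathrm{pr}(\sigma)$. By (4),
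$$\dot W=-2\operatorname{Re}\int_\Sigma\mu\varphi,\qquad\text{whence}\qquad |\dot W|\le2\,\|\sigma\|\,\|\dot X\|, \tag{7}$$
where $\|\dot X\|$ is the Teichmüller norm. The derivative of $\rho$ does not occur in this formula.

Next, fix $(\sigma,\rho)$ and take the metrics $e^{2tw}g_0$. Then $\mu=0$, $v=w$ and $K\,dA=(-1-t\Delta w)\,dA_{g_0}$. Integrating (5) over $0\le t\le1$ gives
$$W(e^{2w}g_0)-W=\int_\Sigma\big(\tfrac12|\nabla w|^2-w\big)\,dA_{g_0}. \tag{8}$$

### 2.4. The size of the potential

**Proposition 2.5.** *Let $\mathcal K\subset\mathcal T$ be compact and let $\delta>0$. There is a constant $C$ such that every extended structure $(\sigma,\rho)$ over $\mathcal K$ satisfies*
$$\big|\,W-\|\sigma\|\,\big|\le\delta\,\|\sigma\|+C.$$

The idea is to compute $W(g)$ for a metric $g$ close to $|\varphi|/2$. For such a metric the map $f_g$ almost has rank one, so it bounds little volume.

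*Proof.* Represent the points of $\mathcal K$ by a relatively compact set of complex structures on $\Sigma$, in the $C^\infty$ topology. Put $R=\|\sigma\|$. If $R\le1$, then $I(g_0)$, $\mathrm{Area}(f_{g_0})$ and $\mathrm{Len}(f_{g_0})$ are bounded. So is $W$, by Lemma 2.2.

Suppose that $R\ge1$, and fix $\varepsilon>0$. We identify conformal metrics with their area densities, and put
$$x=\frac{|\varphi|}{2R},\qquad y=\varepsilon g_0,\qquad G=\sqrt{x^2+y^2},\qquad g=RG.$$
We have $\int 2x=1$ and $\int y=\varepsilon A$, where $A=2\pi|\chi(\Sigma)|$. The metrics $G$ are smooth and range over a relatively compact set in the $C^\infty$ topology. Below, implied constants depend only on $\varepsilon$, $\mathcal K$ and the triangulation.

*Change of metric.* We have $g=e^{2w}g_0$, where $w-\frac12\log R$ is bounded in $C^2$. By (8),
$$W(g)-W=O(1+\log R).$$

*The boundary integral.* Adding a constant to $u$ does not change $u_{zz}-u_z^2$. Formulas (3) and (4) therefore give
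$$|P|=x/G+O(1/R),\qquad \kappa=O(1/R).$$
Consequently
$$I(g)=R\int(G+x^2/G)+O(1).$$
Since $2x\le G+x^2/G\le 2x+2y$, we obtain
$$|I(g)-R|\le2\varepsilon AR+O(1).$$

*The volume.* By (6), the metric induced by $f_g$ is
$$|\theta+\bar\eta|^2=\big|(1+\kappa)\theta+\bar P\bar\theta\big|^2.$$
Its area density is $\big|(1+\kappa)^2-|P|^2\big|\,g$. Since $1-x^2/G^2=y^2/G^2$ and $y\le G$, it follows that
$$\mathrm{Area}(f_g)=R\int y^2/G+O(1)\le\varepsilon AR+O(1).$$
Also $\mathrm{Len}(f_g)=O(\sqrt R)$. Lemma 2.2 gives
$$|V(g)|\le C_0\varepsilon AR+O(\sqrt R).$$

Altogether, $|W-R|\le(C_0+2)\varepsilon AR+O(\sqrt R)$. The constant $C_0$ does not depend on $\varepsilon$, so it suffices to take $\varepsilon$ small. ∎

We can now state the estimate on which the rest of the article depends.

**Corollary 2.6.** *Let $\mathcal K\subset\mathcal T$ be compact and let $\ell\ge0$. There is a constant $C$ with the following property. Let $(\sigma_t,\rho_t)$ be a piecewise smooth path of extended structures, whose projection stays in $\mathcal K$ and has length at most $\ell$. Then for all $t$,*
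$$1+\|\sigma_t\|\le C\,(1+\|\sigma_0\|).$$

*Proof.* By Proposition 2.5 with $\delta=\frac12$, there is a constant $c$ such that $U=W+c$ satisfies
$$\tfrac12\|\sigma\|+1\le U\le\tfrac32\|\sigma\|+2c.$$
By (7), $|\dot U|\le4U\|\dot X\|$. Hence $U_t\le e^{4\ell}U_0$. ∎

## 3. Continuation over Teichmüller space

### 3.1. The generic part of the problem

**3.1.1.** Let $Z\subset\mathcal X$ be the Zariski closure of the image of an irreducible subvariety of $\operatorname{Hom}(\pi_1M,\mathrm{SL}_2(\mathbb C))$. Every irreducible component of $\mathcal E_M$ is of this form.

Inside that subvariety, choose an irreducible subvariety of dimension $\dim Z$ which dominates $Z$. After shrinking, we obtain a finite unramified covering $R^\circ\to Z^\circ$. Here $Z^\circ$ is a smooth dense Zariski open subset of $Z$, and $R^\circ$ is a variety of representations of $\pi_1M$. Put
$$\mathcal Z=\mathrm{hol}^{-1}(Z),\qquad \mathcal Z^\circ=\mathrm{hol}^{-1}(Z^\circ).$$

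The set $\mathcal Z$ is a closed analytic subset of $\mathcal P$, of pure dimension $\dim Z$. Its subset $\mathcal Z^\circ$ is a manifold, and the complement is analytic of smaller dimension.

The holonomy of any piecewise smooth path in $\mathcal Z^\circ$ lifts to $R^\circ$. The path thereby becomes a path of extended structures. Thus **Corollary 2.6 applies to all piecewise smooth paths in $\mathcal Z^\circ$.**

**3.1.2. Discreteness.** The following statement is contained in Dumas's theorem. The potential gives it a short proof, of the differential kind that he suggested.

**Lemma 3.1.** *Every point of $\mathcal Z^\circ$ is isolated in its fibre of $\mathrm{pr}\colon\mathcal Z\to\mathcal T$.*

*Proof.* Let $Y$ be an irreducible component of a fibre, and suppose that it meets $\mathcal Z^\circ$. The regular points of $Y$ lying in $\mathcal Z^\circ$ form a connected manifold, dense in $Y$. By Corollary 2.6 with $\ell=0$, the norm $\|\sigma\|$ is bounded on this manifold. So $Y$ is a compact irreducible analytic subset of an affine space, that is, a point. ∎

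**3.1.3. The exceptional set.** From now on, assume that $\dim Z=d$. Let $B\subset\mathcal T$ be the union of $\mathrm{pr}(\mathcal Z\setminus\mathcal Z^\circ)$ and of the critical values of $\mathrm{pr}$ on $\mathcal Z^\circ$.

The set $\mathcal Z\setminus\mathcal Z^\circ$ and the critical set are countable unions of complex manifolds on which $\mathrm{pr}$ has constant rank less than $d$. Hence $B$ is a countable union of submanifolds of real codimension at least two. At every point of $\mathcal Z$ above $\mathcal T\setminus B$, the map $\mathrm{pr}\colon\mathcal Z\to\mathcal T$ is a local biholomorphism.

Identify $\mathcal T$ smoothly with $\mathbb R^{2d}$. If $X\notin B$, the rays from $X$ that meet $B$ fill a set of measure zero. Two points of a ball which lie outside $B$ can therefore be joined, within the ball, by two straight segments that avoid $B$. For a fixed ball, these paths have bounded Teichmüller length.

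### 3.2. Transport of solutions

**Proposition 3.2.** *Let $c\colon[0,1]\to\mathcal T\setminus B$ be a piecewise smooth path. Every point of $\mathcal Z$ above $c(0)$ is the origin of a unique lift of $c$ to $\mathcal Z^\circ$. These lifts define a bijection between the fibres above $c(0)$ and $c(1)$.*

*Proof.* Local existence and uniqueness hold because $\mathrm{pr}$ is a local biholomorphism above $c$. Suppose that a lift is defined on $[0,t_1)$. By Corollary 2.6, it stays in a compact subset of $\mathcal P$. As $t\to t_1$, it therefore has an accumulation point, which lies in $\mathcal Z$ above $c(t_1)$.

Near this point, $\mathrm{pr}$ has a local inverse. The lift coincides with this inverse composed with $c$ at times arbitrarily close to $t_1$. By uniqueness it does so from then on, and so it extends. The reversed path gives the inverse bijection. ∎

To reach the exceptional set, we pass to a limit.

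**Proposition 3.3.** *Let $z_1,\dots,z_n$ be distinct points of $\mathcal Z$ above a point $X_0\notin B$, and let $X\in\mathcal T$ be arbitrary. There are a sequence $X_k\to X$ and, for each $k$, distinct points $z_{1,k},\dots,z_{n,k}$ of $\mathcal Z$ above $X_k$ such that:*

1. *all the $z_{j,k}$ lie in one compact subset of $\mathcal Z$;*
2. *the points $z_{j,k}$ and $z_j$ lie in the same connected component of $\mathcal Z^\circ$.*

*Proof.* Choose $X_k\to X$ outside $B$. By 3.1.3, we can join $X_0$ to each $X_k$ outside $B$, by paths of bounded length lying in a fixed compact set. Apply Proposition 3.2 to these paths. The first assertion follows from Corollary 2.6, and the second is clear. ∎

**3.2.1. Proof of Theorem 2.** Let $\mathcal Z_1$ be an irreducible component of $\mathcal Z$. By Lemma 3.1, $\mathrm{pr}$ has rank $d$ somewhere on $\mathcal Z_1$. So $\mathcal Z_1$ contains a point $z_1$ above some $X_0\notin B$. Given $X\in\mathcal T$, the points $z_{1,k}$ of Proposition 3.3 lie in $\mathcal Z_1$. They accumulate at a point of $\mathcal Z_1$ above $X$. ∎

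**Corollary 3.4.** *Suppose that for every $n$ there is a nonempty open subset of $\mathcal T$ above which all fibres of $\mathcal Z$ have at least $n$ points. Then every fibre of $\mathrm{pr}\colon\mathcal Z\to\mathcal T$ is infinite.*

*Proof.* Suppose that the fibre above $X$ is finite. A holomorphic map is finite near an isolated point of a fibre. So each point $z$ of this fibre has a neighbourhood $U_z$ in $\mathcal Z$ that meets every fibre in at most $m_z$ points, for some integer $m_z$.

Take $n>\sum_z m_z$, and choose $X_0\notin B$ with $n$ distinct points above it. The points $z_{j,k}$ of Proposition 3.3 can accumulate only above $X$. For large $k$, they all lie in the union of the $U_z$. This gives $n\le\sum_z m_z$, a contradiction. ∎

## 4. Solutions near a maximal cusp

In this section, $M$ is convex cocompact hyperbolic. We verify the hypothesis of Corollary 3.4 for a suitable $Z$.

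### 4.1. A family of representations

We need two known results about Kleinian groups.

**(a)** There are a pants decomposition $e_1,\dots,e_d$ of $\Sigma$ and a geometrically finite hyperbolic structure on the interior of $M$ whose cusps are exactly the $e_i$. Such a structure is called a *maximal cusp*. Its holonomy maps the group of each pair of pants isomorphically onto the Fuchsian group of a thrice-punctured sphere. This is a consequence of Thurston's hyperbolization theorem; see [CCHS].

**(b)** The holonomy of a maximal cusp lifts to a representation $\rho_0$ in $\mathrm{SL}_2(\mathbb C)$. At $\rho_0$, the character variety of $M$ is smooth of dimension $d$, and the traces of the $e_i$ are local coordinates. See [K, Chapter 8] and [CS].

Write $\operatorname{tr}\rho_0(e_i)=2\epsilon_i$, with $\epsilon_i=\pm1$. By (b), for $\nu\in\mathbb C^d$ near $0$ there is a holomorphic family of representations $\rho_\nu$ of $\pi_1M$ such that
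$$\operatorname{tr}\rho_\nu(e_i)=2\epsilon_i\cos\pi\nu_i. \tag{9}$$

Let $Z$ be the Zariski closure in $\mathcal X$ of the image of the component of $\operatorname{Hom}(\pi_1M,\mathrm{SL}_2(\mathbb C))$ through $\rho_0$. It is contained in $\mathcal E_M$, and it contains the restrictions of the $\rho_\nu$. By (b), it has dimension $d$.

**Proposition 4.1.** *For every $n$, there is a nonempty open set of Riemann surfaces $X\in\mathcal T$ each of which carries at least $n$ projective structures with holonomy in $Z$.*

**4.1.1. Plan of the proof.** We glue hypergeometric structures on thrice-punctured spheres, with exponents $\nu_i$ and gluing parameters $s_i$. For $\nu=0$, this is the plumbing construction studied by Kra [Kr]. For $\nu_i\neq0$, adding $2\pi i/\nu_i$ to $s_i$ changes the Riemann surface but not the holonomy. We compensate for this change by adjusting $\nu$.

Throughout, $\nu$ lies in a closed polydisc $D=\{|\nu_i|\le\delta\}$. We take $\delta<\frac12$, and decrease it finitely many times.

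### 4.2. Hypergeometric pairs of pants

**4.2.1.** Identify each pair of pants with the sphere punctured at $0,1,\infty$. Give it the unique projective structure whose Schwarzian has a double pole with leading coefficient $(1-\nu_i^2)/2$ at each puncture corresponding to $e_i$.

At $\nu=0$ this is the Fuchsian structure. By (a), its holonomy is conjugate in $\mathrm{PSL}_2(\mathbb C)$ to the restriction of $\rho_0$. Lift the family of holonomies so that this remains true in $\mathrm{SL}_2(\mathbb C)$. The boundary traces are then given by (9).

An irreducible representation of the group of a pair of pants is determined up to conjugacy by its three boundary traces. So for $\nu\in D$, the hypergeometric holonomy is conjugate to the restriction of $\rho_\nu$. The conjugating element is unique in $\mathrm{PSL}_2(\mathbb C)$ and depends continuously on $\nu$.

**4.2.2. Coordinates at the punctures.** Consider a puncture with exponent $\lambda=\nu_i$, and a Möbius coordinate $z$ vanishing there. The equation $y''+\frac12\mathcal Sy=0$ has solutions
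$$z^{(1\pm\lambda)/2}h_\pm(z),\qquad h_\pm(0)=1.$$
The functions $h_\pm$ are holomorphic in $z$ and in the exponents, and they coincide when $\lambda=0$. Hence
$$\zeta=z\exp\Big(\frac{\log h_+-\log h_-}{\lambda}\Big)$$
is a coordinate on a fixed neighbourhood of the puncture. It depends holomorphically on $\nu$, including at $\lambda=0$.

Near the puncture, a developing map is $E_\lambda(\log\zeta)$, where
$$E_\lambda(x)=\frac{e^{\lambda x}-1}{\lambda},\qquad E_0(x)=x.$$
Define Möbius transformations by
$$T_\lambda(s)\colon y\mapsto e^{\lambda s}y+E_\lambda(s),\qquad J_\lambda\colon y\mapsto\frac{-y}{1+\lambda y}.$$
They send $E_\lambda(x)$ to $E_\lambda(x+s)$ and to $E_\lambda(-x)$, respectively.

The holonomy around the puncture is $T_\lambda(2\pi i)$. Since $|\lambda|<\frac12$, its centralizer in $\mathrm{PSL}_2(\mathbb C)$ is exactly $\{T_\lambda(s):s\in\mathbb C\}$. For $\lambda\ne0$, we have
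$$T_\lambda(s+2\pi i/\lambda)=T_\lambda(s). \tag{10}$$

### 4.3. Gluing

**4.3.1. The holonomy.** Let $s\in\mathbb C^d$ have sufficiently negative real parts. Let $\zeta$ and $\zeta'$ be the coordinates at the two punctures corresponding to $e_i$. Remove small discs around them, and glue the surrounding annuli by
$$\log\zeta+\log\zeta'=s_i.$$
We fix branches of the logarithms once and for all. The result is then a marked surface, with $\operatorname{Im}s_i$ recording the twist.

In the developed coordinates, the gluing map is $T_{\nu_i}(s_i)J_{\nu_i}$. The projective structures therefore match. We obtain a projective structure $\sigma(\nu,s)$ on a marked Riemann surface $X(\nu,s)$.

A representation of the fundamental group of a component of $\Sigma$ is described, up to conjugacy, by its restrictions to the pairs of pants and by one gluing transformation for each curve $e_i$. That transformation must intertwine the holonomies of $e_i$ on its two sides. When the restrictions are fixed, two possible transformations differ by an element of the centralizer.

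By 4.2.1 and 4.2.2, the restriction of $\rho_\nu$ to $\Sigma$ is thus described by the hypergeometric holonomies and by gluing transformations of the form
$$T_{\nu_i}\big(s_i^0(\nu)\big)J_{\nu_i}.$$
These transformations depend continuously on $\nu$. Since $E_\lambda$ tends to the identity as $\lambda\to0$, we may choose $s^0$ continuous on $D$. With (10), this proves the following.

**Lemma 4.2.** *Suppose that $\nu_i\,(s_i-s_i^0(\nu))\in2\pi i\,\mathbb Z$ and $\nu_i\neq0$ for all $i$. Then the restriction of $\rho_\nu$ to $\Sigma$ is a lift of the holonomy of $\sigma(\nu,s)$.*

**4.3.2. The underlying surface.** The coordinates used for gluing depend on $\nu$. The next lemma shows that this has only a bounded effect on the gluing parameters.

**Lemma 4.3.** *If $\delta$ is small, there is a constant $c$ with the following properties.*

1. *The map $b\mapsto X(0,b)$ is open on the set where $\operatorname{Re}b_i<-c$ for all $i$.*
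2. *For each such $b$, there is a continuous map $s\colon D\to\mathbb C^d$ such that $|s_i(\nu)-b_i|\le1$ and $X(\nu,s(\nu))=X(0,b)$.*

*Proof.* Put $t_i=e^{s_i}$. The gluing $\zeta\zeta'=t_i$ defines a holomorphic family of stable curves over a neighbourhood of the origin in the variables $(\nu,t)$. The $i$-th node persists exactly on the divisor $t_i=0$.

For $\nu=0$, this is a universal deformation of the stable curve formed by the three-pointed spheres [ACG, Chapter XI]. The first assertion follows.

The whole family is induced from this universal deformation by a holomorphic map $t'=\Lambda(\nu,t)$, with $\Lambda(0,t)=t$. For small $\nu$ the map is invertible in $t$, and it preserves each coordinate divisor. Its inverse therefore has the form
$$t_i=t_i'\,u_i(\nu,t'),$$
where $u_i$ is holomorphic and $u_i(0,t')=1$.

Take $s_i(\nu)=b_i+\log u_i(\nu,e^b)$. The surfaces $X(\nu,s(\nu))$ and $X(0,b)$ are isomorphic. Their markings agree at $\nu=0$, hence for all $\nu\in D$ by continuity. ∎

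### 4.4. End of the proofs

**4.4.1. Proof of Proposition 4.1.** Let $K=1+\max_{i,\,\nu\in D}|s_i^0(\nu)|$. Consider the nonempty open set of those $b\in\mathbb C^d$ that satisfy, for all $i$,
$$\operatorname{Re}b_i<-c,\qquad |b_i|>K+2\pi n/\delta,\qquad |b_i|>(2n+1)K.$$
By Lemma 4.3, the corresponding surfaces $X(0,b)$ form an open subset of $\mathcal T$. Fix such a $b$, and let $s(\nu)$ be given by that lemma.

For $j=1,\dots,n$, consider the continuous map
$$\nu\longmapsto\left(\frac{2\pi i\,j}{s_k(\nu)-s_k^0(\nu)}\right)_{1\le k\le d}.$$
The $k$-th denominator is within distance $K$ of $b_k$. The map therefore sends $D$ into itself. By Brouwer's theorem it has a fixed point $\nu^{(j)}$, none of whose coordinates vanishes.

The structure $\sigma\big(\nu^{(j)},s(\nu^{(j)})\big)$ lies above $X(0,b)$. By Lemma 4.2, the restriction of $\rho_{\nu^{(j)}}$ is a lift of its holonomy, and this lift belongs to $Z$.

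It remains to distinguish these $n$ structures. We have
$$\frac{2\pi j}{|b_1|+K}\le|\nu_1^{(j)}|\le\frac{2\pi j}{|b_1|-K}.$$
These intervals are pairwise disjoint, since $|b_1|>(2n+1)K$. As $|\nu_1^{(j)}|<\frac12$, the numbers $\cos^2\pi\nu_1^{(j)}$ are distinct. By (9), the holonomies are distinct, even in $\mathrm{PSL}_2(\mathbb C)$. ∎

**4.4.2. Proof of Theorem 1.** By Proposition 4.1 and Corollary 3.4, every fibre of $\mathcal Z\to\mathcal T$ is infinite. The map $\mathrm{hol}$ is finite-to-one on each fibre. Hence $\mathcal H_X\cap Z$ is infinite for every $X$.

If $X$ lies outside the null set $B$, all these points belong to $Z^\circ$. They are therefore restrictions of representations of $\pi_1M$. ∎

**4.4.3. Proof of the corollary.** Let $M$ be the handlebody bounded by $X$ in which the $a_i$ bound discs. Its interior is uniformized by a Schottky group, so Theorem 1 applies.

The map $\pi_1X\to\pi_1M$ is onto, so it induces a closed embedding of character varieties, with image $\mathcal E_M$. An irreducible representation whose character lies in $\mathcal E_M$ thus factors through $\pi_1M$. It is trivial on every $a_i$. ∎

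### 4.5. Remarks

**4.5.1. Other components.** By Gallo, Kapovich and Marden [GKM], every non-elementary representation of a closed surface group in $\mathrm{SL}_2(\mathbb C)$ lifts the holonomy of some projective structure. Let $Z$ be any $d$-dimensional component of $\mathcal E_M$ containing a character that is non-elementary on each boundary component. Theorem 2 then shows that $Z$ meets $\mathcal H_X$ for every $X$.

**4.5.2. Orientations.** The variety $\mathcal E_M$ does not depend on the orientation of $M$. Theorem 1 thus remains true if the orientations of all boundary components are reversed. This is the intersection that contains the fibres of the skinning map. Those fibres are finite [D2], so they account for only finitely many of its points.

For a product, we recover the theorem of [B2] for two oppositely oriented surfaces. We do not recover its case of equally oriented surfaces, where the two boundary terms in the potential would have opposite signs.

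**4.5.3. Counting.** Corollary 2.6 and Proposition 3.2 compare the numbers of solutions with $\|\sigma\|\le R$ above any two points of $\mathcal T\setminus B$, up to a bounded rescaling of $R$. We have not determined how fast these numbers grow.
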